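\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=2.2cm]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\N}{\mathbf{n}}
\newcommand{\M}{\mathbf{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\KP}{\operatorname{KP}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\lspan}{\operatorname{span}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}

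\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{rmks}[thm]{Remarks}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Linear bridges and the lifting problem for Kumjian--Pask algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda$ and $\Omega$ be row-finite $k$-graphs with no sources and finitely many vertices. We give a necessary and sufficient condition for a pointed order-preserving $\ZZ[\ZZ^k]$-module homomorphism $K_0^{\gr}(\KP_\F(\Lambda))\to K_0^{\gr}(\KP_\F(\Omega))$ to lift to a unital graded homomorphism of the Kumjian--Pask algebras, and another for it to lift to a graded isomorphism.

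Our condition is a linear form of the \emph{bridging} condition, which Hazrat, Mukherjee, Pask and Sardar proved sufficient. For every $k\ge2$ we show that the bridging condition is not necessary, even for maps that lift to isomorphisms over all fields, that the functor $K_0^{\gr}$ is not full, and that a map can fail to lift in exactly a prescribed finite set of prime characteristics.

Finally, we prove that no effective criterion exists. For every $k\ge 2$ and every field, the lifting problem is undecidable, and so are graded isomorphism and graded Morita equivalence. This holds already for simple Kumjian--Pask algebras of $k$-graphs with one vertex.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec intro}
The graded Grothendieck group $K_0^{\gr}$ links Leavitt path algebras with shifts of finite type. Hazrat \cite{Hazrat} conjectured that it is a full functor on these algebras and that it classifies them. For finite graphs both conjectures are now settled. Fullness was proved by Arnone \cite{Arnone} and Va\v{s} \cite{Vas}, and again by Brix, Dor-On, Hazrat and Ruiz \cite{Brix}, who used the bridging bimodules of Abrams, Ruiz and Tomforde \cite{ART}. The classification conjecture was recently disproved by Bilich and Dor-On \cite{BD}. They showed that the Leavitt path algebras of two finite graphs without sinks or sources are graded Morita equivalent, over any field, exactly when the two-sided edge shifts are conjugate. Whether this relation is decidable is a well-known open problem.

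The corresponding study for the Kumjian--Pask algebras $\KP_\F(\Lambda)$ of $k$-graphs was begun by Hazrat, Mukherjee, Pask and Sardar \cite{HMPS}. Throughout, $\F$ is a field, and $k$-graphs are row-finite with no sources and finitely many vertices. By a \emph{morphism} of graded Grothendieck groups we mean a pointed order-preserving $\ZZ[\ZZ^k]$-module homomorphism. The following is \cite[Questions 1.2 and 6.1]{HMPS}.

\begin{ques}\label{ques lifting}
Which morphisms $\hh:K_0^{\gr}(\KP_\F(\Lambda))\to K_0^{\gr}(\KP_\F(\Omega))$ are induced by unital graded homomorphisms $\KP_\F(\Lambda)\to\KP_\F(\Omega)$?
\end{ques}

Up to a shift, $\hh$ is given by a non-negative integral matrix $R$ intertwining the vertex matrices $A_\N$ of $\Lambda$ with the vertex matrices $B_\N$ of $\Omega$. The lifting theorem \cite[Theorem 6.12]{HMPS} says that $\hh$ lifts if $R$ is a \emph{bridging matrix}. This means that the equalities $A_{\be_i}R=RB_{\be_i}$ can be realised by bijections compatible with the factorisation rules of the two $k$-graphs. It is left open in \cite[\S 7]{HMPS} whether this condition is necessary, and also whether some morphism fails to lift. We know of no later result on either point.

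Our first result answers Question \ref{ques lifting}. We replace the bijections by linear isomorphisms, and call the resulting object a \emph{linear bridge}. Theorem \ref{th lifting} states that $\hh$ lifts if and only if $RB_\N$ is the matrix of a linear bridge for some $\N\in\NN^k$. It also characterises graded isomorphism and graded Morita equivalence. The sufficiency follows the method of \cite{ART, Brix, HMPS}, whose bicategorical background is explained in \cite{MS, MRY}. The necessity holds because every graded bimodule that is finitely generated and projective on the right comes from a linear bridge. This part of the paper is elementary. The remaining, larger part shows that the criterion cannot be made combinatorial, independent of the field, or effective.

Fix $k\ge2$. Theorem \ref{th not necessary} gives a morphism that lifts to a graded isomorphism over every field, although the two $k$-graphs admit no nonzero bridging matrix at all. Their two-sided shifts are not conjugate, so the theorem of Bilich and Dor-On does not extend to higher rank. Example \ref{ex not full} gives a morphism that lifts over no field. Theorem \ref{th characteristic} gives, for any finite set $\Pi$ of primes, a morphism that lifts over $\F$ exactly when $\operatorname{char}\F\notin\Pi$.

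For a fixed $\N$, our criterion is a finite system of polynomial equations. One would like a bound on $\N$, or some other test that can be carried out on the two $k$-graphs. Our main result, Theorem \ref{th undecidable}, rules out every such test. It shows that no algorithm separates the pairs of $k$-graphs whose algebras are graded isomorphic over all fields from the pairs that admit a unital graded homomorphism $\KP_\F(\Lambda)\to\KP_\F(\Omega)$ over no field. So lifting, which is always possible when $k=1$, is undecidable for every $k\ge2$. The same is true of the bridging condition, graded isomorphism and graded Morita equivalence (Corollary \ref{cor undecidable}). In all these results the two $k$-graphs can be taken to have one vertex, the same skeleton, and simple Kumjian--Pask algebras.

The undecidability comes from the theorem of Kari and Ollinger \cite{KO} on mortality of reversible Turing machines, and we use their way of running such a machine inside a cellular automaton. The closest earlier work is that of Salo \cite{Salo}, who deduced from \cite{KO} that conjugacy of reversible cellular automata is undecidable. As in his work, we attach to a machine two automata that are conjugate when the machine halts. In the other case, however, non-conjugacy is not enough for us, as Theorem \ref{th not necessary} shows. We need an obstruction to all linear bridges, invertible or not. We obtain one by comparing how far the two automata spread local operators.

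After the preliminaries in \S\ref{sec basics}, the criterion is proved in \S\ref{sec criterion}. In \S\ref{sec obstructions} we derive obstructions from it. These are applied to the bridging condition in \S\ref{sec examples} and to decidability in \S\ref{sec undecidable}. Some open problems are listed in \S\ref{sec future}.

\section{Basic concepts}\label{sec basics}
\subsection{Higher-rank graphs and their algebras}
A \emph{$k$-graph} \cite{KP} is a countable category $\Lambda$ with a functor $d:\Lambda\to\NN^k$ such that each path $\lambda$ of degree $\M+\N$ has exactly one factorisation $\lambda=\mu\nu$ with $d(\mu)=\M$ and $d(\nu)=\N$. We write $\Lambda^\N=d^{-1}(\N)$. Paths of degree $0$ are \emph{vertices}, paths of degree $\be_i$ are \emph{edges}, and together they form the \emph{skeleton}. The relations $ef=f'e'$ between edges of different degrees connect any two factorisations of a path into edges. A $k$-graph is given to an algorithm by its skeleton and these relations.

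For $k=2$, edges of degree $\be_1$ are \emph{blue} and edges of degree $\be_2$ are \emph{red}. On a skeleton with one vertex, every bijection between the blue-red and the red-blue words of length two defines a $2$-graph \cite[\S6]{KP}.

The \emph{Kumjian--Pask algebra} $\KP_\F(\Lambda)$ \cite{Pino} is the universal $\F$-algebra on generators $s_\lambda,s_\lambda^*$ ($\lambda\in\Lambda$) subject to the following relations:

$(KP1)$ the elements $p_v:=s_v=s_v^*$, $v\in\Lambda^0$, are orthogonal idempotents;

$(KP2)$ $s_\lambda s_\mu=s_{\lambda\mu}$ and $s_\mu^*s_\lambda^*=s_{\lambda\mu}^*$ if $s(\lambda)=r(\mu)$;

$(KP3)$ $s_\lambda^*s_\mu=\delta_{\lambda,\mu}p_{s(\lambda)}$ if $d(\lambda)=d(\mu)$;

$(KP4)$ $p_v=\sum_{\lambda\in v\Lambda^\N}s_\lambda s_\lambda^*$ for all $v$ and $\N$.

It is $\ZZ^k$-graded and is spanned by the elements $s_\lambda s_\mu^*$, of degree $d(\lambda)-d(\mu)$. The graded uniqueness theorem \cite[Theorem 4.1]{Pino} says that a graded homomorphism out of $\KP_\F(\Lambda)$ is injective if it kills no $p_v$.

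For two $k$-graphs $\Lambda$ and $\Omega$ we put $L:=\KP_\F(\Lambda)$ and $L':=\KP_\F(\Omega)$, and we denote the generators of $L'$ by $t_\mu,t_\mu^*$. Set
\[X_\N:=\lspan\{s_\lambda\mid\lambda\in\Lambda^\N\},\qquad X_\N^*:=\lspan\{s_\lambda^*\mid\lambda\in\Lambda^\N\},\]
and define $Y_\N,Y_\N^*\subseteq L'$ in the same way. The $s_\lambda$ are linearly independent. Tensor products without a subscript are taken over the semisimple algebras $X_0$ or $Y_0$, and we identify $X_\M\otimes X_\N$ with $X_{\M+\N}$ by multiplication. Modules are unital, and $\F$ acts centrally on bimodules.

By $(KP4)$, an element $b\in L'_\bg$ lies in $Y_{\bg+\N}Y_\N^*$ for all large $\N$. Hence
\begin{equation}\label{eq large}
bY_\N\subseteq Y_{\bg+\N}\quad\text{for all large }\N.
\end{equation}
If $M$ is a left $L$-module and $\N\in\NN^k$, then each $m\in M$ has a unique expansion
\begin{equation}\label{eq expansion}
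m=\sum_{\lambda\in\Lambda^\N}s_\lambda m_\lambda,\qquad m_\lambda\in p_{s(\lambda)}M,
\end{equation}
namely $m_\lambda=s_\lambda^*m$. Equivalently, the multiplication map $X_\N\otimes M\to M$ is bijective. It follows that a linear map of left $L$-modules that commutes with every $s_\lambda$ is $L$-linear.

\subsection{Graded $K$-theory}\label{ssec K}
The vertex matrices are $A_\N(u,v)=|u\Lambda^\N v|$ and $B_\N(u,v)=|u\Omega^\N v|$. Write $w(\N):=[(p_wL')(-\N)]$ for $w\in\Omega^0$ and $\N\in\ZZ^k$. The monoid of finitely generated graded projective right $L'$-modules is the direct limit of copies of $\NN\Omega^0$, indexed by $\ZZ^k$, along the matrices $B_\N$. Here $w(\N)$ is the basis vector $w$ of the $\N^{\text{th}}$ copy (see \cite{AHLS} and \cite[\S2.3 and Theorem 5.1]{HMPS}). In particular, this monoid is cancellative, and every such module is a shift of $U\otimes L'$ for some finite-dimensional right $Y_0$-module $U$.

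A pair $(R,\br)$, with $R\in\mathbb{M}_{\Lambda^0\times\Omega^0}(\NN)$ and $\br\in\ZZ^k$, \emph{represents} a morphism $\hh$ if $A_{\be_i}R=RB_{\be_i}$ for all $i$ and
\[\hh(v(0))=\sum_{w\in\Omega^0}R(v,w)\,w(\br)\qquad(v\in\Lambda^0).\]
Every morphism is represented by some pair \cite[Lemma 5.3]{HMPS}.

If $\Lambda$ and $\Omega$ have one vertex and the same skeleton, then the only morphism from $K_0^{\gr}(L)$ to $K_0^{\gr}(L')$ is the isomorphism $v(\N)\mapsto v(\N)$. We denote it by $\iota$.

\section{A necessary and sufficient condition for lifting}\label{sec criterion}
\subsection{Linear bridges and their bimodules}

\begin{dfn}\label{def bridge}
A \emph{linear bridge} from $\Lambda$ to $\Omega$ over $\F$ is a finite-dimensional $X_0$--$Y_0$-bimodule $V$ with bimodule isomorphisms, called \emph{flips},
\[\sigma_i:X_{\be_i}\otimes V\longrightarrow V\otimes Y_{\be_i}\qquad(1\le i\le k),\]
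such that for $i\ne j$ we have
\begin{equation}\label{eq hexagon}
(\sigma_i\otimes1)(1\otimes\sigma_j)=(\sigma_j\otimes1)(1\otimes\sigma_i)
\end{equation}
as maps $X_{\be_i+\be_j}\otimes V\to V\otimes Y_{\be_i+\be_j}$. The \emph{matrix} of $V$ is $R_V(v,w):=\dim p_vVp_w$. The bridge is \emph{combinatorial} if the spaces $p_vVp_w$ have bases such that the flips send each nonzero tensor $s_e\otimes\xi$, with $\xi$ a basis vector, to a tensor $\xi'\otimes t_f$ with $\xi'$ a basis vector.
\end{dfn}

The bridging matrices of \cite[Definition 6.5]{HMPS} are exactly the matrices of combinatorial bridges; compare the $k$-morphs of \cite{KPS}. We call $\hh$ a \emph{bridging homomorphism} if $R$ is a bridging matrix for some pair $(R,\br)$ representing $\hh$. This is the widest reading of \cite[Definition 6.11]{HMPS}.

Composing flips gives isomorphisms $\sigma_\N:X_\N\otimes V\to V\otimes Y_\N$. By (\ref{eq hexagon}) they do not depend on the order in which the colours are taken, so
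\begin{equation}\label{eq sigma}
\sigma_{\M+\N}=(\sigma_\M\otimes1)(1\otimes\sigma_\N).
\end{equation}
An isomorphism of bridges is a bimodule isomorphism that intertwines the flips. If $W$ is a bridge from $\Omega$ to a third $k$-graph, then $V\otimes W$ is a bridge with flips $(1\otimes\sigma_i^W)(\sigma_i^V\otimes1)$ and matrix $R_VR_W$. The identifications $Y_{\be_i}\otimes Y_\N=Y_\N\otimes Y_{\be_i}$ make $Y_\N$ a bridge from $\Omega$ to itself, with matrix $B_\N$. By (\ref{eq sigma}), each $\sigma_\N$ is an isomorphism of bridges.

We call $V$ \emph{invertible} if there are a linear bridge $W$ from $\Omega$ to $\Lambda$ and $\N\in\NN^k$ such that $V\otimes W\cong X_\N$ and $W\otimes V\cong Y_\N$ as bridges. This is a higher-rank counterpart of the aligned module shift equivalences in \cite{ART, Brix}.

\begin{lem}\label{lem bimodule}
Let $V$ be a linear bridge, placed in degree $0$. Then $M(V):=V\otimes L'$ is a graded $L$--$L'$-bimodule with
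\[s_\lambda\cdot(\xi\otimes b)=\sigma_{d(\lambda)}(s_\lambda\otimes\xi)\,b.\]
Moreover, $X_\N(V\otimes1)=V\otimes Y_\N$, $X_\N^*(V\otimes1)\subseteq V\otimes Y_\N^*$, and $[p_vM(V)]=\sum_wR_V(v,w)\,w(0)$.
\end{lem}
\begin{proof}
The formula defines right $L'$-linear maps $S_\lambda$ of degree $d(\lambda)$, and $S_\lambda S_\mu=S_{\lambda\mu}$ by (\ref{eq sigma}). The map $s_\lambda\otimes m\mapsto S_\lambda m$ is the composite of the bijections
\[X_\N\otimes V\otimes L'\longrightarrow V\otimes Y_\N\otimes L'\longrightarrow V\otimes L'.\]
So each $m\in M(V)$ is uniquely of the form $\sum_{\lambda\in\Lambda^\N}S_\lambda m_\lambda$ with $m_\lambda\in p_{s(\lambda)}M(V)$. Put $S_\lambda^*m:=m_\lambda$. By uniqueness, $S_\lambda^*$ is $L'$-linear of degree $-d(\lambda)$, and $(KP3)$ and $(KP4)$ hold. Expanding each $m_\lambda$ once more gives $S_\mu^*S_\lambda^*=S_{\lambda\mu}^*$. Hence $L$ acts on $M(V)$.

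The equality $X_\N(V\otimes1)=V\otimes Y_\N$ holds because $\sigma_\N$ is onto. It gives $X_\N^*(V\otimes Y_\N)\subseteq V\otimes1$, and the stated inclusion follows from $\xi\otimes1=\sum_{\mu\in\Omega^\N}(\xi\otimes t_\mu)t_\mu^*$. Finally, $p_vM(V)=\bigoplus_wp_vVp_w\otimes_\F p_wL'$.
\end{proof}

\begin{prop}\label{pro every bimodule}
Let $M$ be a graded $L$--$L'$-bimodule that is finitely generated and projective over $L'$. Then $M\cong M(V)(-\bp)$ for some linear bridge $V$ and some $\bp\in\NN^k$.
\end{prop}
\begin{proof}
We find such a $V$ for every large $\bp$. After a shift, we may therefore assume that $M=U\otimes L'$ as a graded right module, with $U$ finite-dimensional. Put $V_\bp:=U\otimes Y_\bp\subseteq M$. If $a\in L_\bg$, then $a(U\otimes1)\subseteq U\otimes L'_\bg$, so (\ref{eq large}) gives $aV_\bp\subseteq V_{\bp+\bg}$ for all large $\bp$. Thus, once $\bp$ is large, $V:=V_\bp$ satisfies
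\[p_vV\subseteq V,\qquad s_eV\subseteq V_{\bp+d(e)},\qquad s_e^*V_{\bp+d(e)}\subseteq V\]
for all vertices $v$ and edges $e$ of $\Lambda$.

Identify $V_{\bp+\N}$ with $V\otimes Y_\N$ and define $\sigma_i(s_e\otimes\xi):=s_e\xi$. This bimodule map has inverse $\eta\mapsto\sum_{e\in\Lambda^{\be_i}}s_e\otimes s_e^*\eta$. Both sides of (\ref{eq hexagon}) send $s_\lambda\otimes\xi$ to $s_\lambda\xi$, so $V$ is a linear bridge. The multiplication map $V\otimes L'\to M$ is bijective, since $Y_\bp\otimes L'\to L'$ is. It raises degrees by $\bp$ and commutes with every $s_\lambda$. So it is an isomorphism of graded bimodules $M(V)(-\bp)\to M$.
\end{proof}

\begin{lem}\label{lem invertible}
For linear bridges $V$ and $W$ we have $M(V)\otimes_{L'}M(W)\cong M(V\otimes W)$, and $M(Y_\N)\cong L'(\N)$. The bridge $V$ is invertible if and only if the graded bimodule $M(V)$ is invertible.
\end{lem}
\begin{proof}
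The two isomorphisms are given by multiplication, which is bijective and commutes with the left action of paths. They show that $M(V)$ is invertible if $V$ is.

For the converse, first consider a graded bimodule isomorphism $f:M(V_1)\to M(V_2)$. By (\ref{eq large}), applied to $f$ and to $f^{-1}$, it maps $V_1\otimes Y_\N$ onto $V_2\otimes Y_\N$ for all large $\N$. The flips of these two bridges are given by the left action, so $V_1\otimes Y_\N\cong V_2\otimes Y_\N$ as bridges.

Now let $M(V)$ be invertible. By Proposition \ref{pro every bimodule}, its inverse is $M(W)(-\bq)$ for some $W$ and some $\bq\in\NN^k$. Then $M(V\otimes W)\cong M(X_\bq)$ and $M(W\otimes V)\cong M(Y_\bq)$. By the previous paragraph, for large $\N$ we have
\[V\otimes(W\otimes X_\N)\cong X_{\bq+\N},\qquad (W\otimes X_\N)\otimes V\cong W\otimes V\otimes Y_\N\cong Y_{\bq+\N}.\qedhere\]
\end{proof}

\subsection{The lifting theorem}
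Two graded $\F$-algebras are \emph{graded Morita equivalent over $\F$} if there is an invertible graded bimodule between them.

\begin{thm}\label{th lifting}
Let $\hh:K_0^{\gr}(\KP_\F(\Lambda))\to K_0^{\gr}(\KP_\F(\Omega))$ be a morphism represented by $(R,\br)$. The following are equivalent.

$(i)$ $\hh$ lifts to a unital graded ring homomorphism.

$(ii)$ $\hh$ lifts to a unital graded $\F$-algebra homomorphism.

$(iii)$ For all large $\N$, the matrix $RB_\N$ is the matrix of a linear bridge over $\F$.

$(iv)$ For some $\N\in\NN^k$, the matrix $RB_\N$ is the matrix of a linear bridge over $\F$.

Furthermore, $\hh$ lifts to a graded algebra isomorphism if and only if $(iv)$ holds with an invertible bridge. The two algebras are graded Morita equivalent over $\F$ if and only if there is an invertible linear bridge from $\Lambda$ to $\Omega$.
\end{thm}
\begin{proof}
The implications $(ii)\Longrightarrow(i)$ and $(iii)\Longrightarrow(iv)$ are trivial.

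$(i)\Longrightarrow(ii)$. The images of the generators under a unital graded ring homomorphism satisfy $(KP1)$--$(KP4)$, so they define a unital graded algebra homomorphism. The two homomorphisms agree on each $p_v$, and hence induce the same morphism.

$(ii)\Longrightarrow(iii)$. Let $\psi$ be a lift, and let ${}_\psi L'$ be $L'$ with $L$ acting through $\psi$. Proposition \ref{pro every bimodule} gives ${}_\psi L'\cong M(V)(-\bp)$. Then
\[\hh(v(0))=[\psi(p_v)L']=\sum_wR_V(v,w)\,w(\bp).\]
By the direct limit description in \S\ref{ssec K}, $RB_\N=R_VB_{\N+\br-\bp}$ for all large $\N$. This is the matrix of the bridge $V\otimes Y_{\N+\br-\bp}$.

$(iv)\Longrightarrow(ii)$. Let $V$ have matrix $RB_\N$, and put $M:=M(V)(-\br-\N)$. Then $[p_vM]=\hh(v(0))$ for every $v$. Since $\hh$ is pointed, $[M]=[L']$, and cancellation gives $M\cong L'$ as graded right modules. The left action now defines a unital graded algebra homomorphism $\psi:L\to\End_{L'}(L')=L'$ with ${}_\psi L'\cong M$. As $\psi(p_v)L'\cong p_vM$, it lifts $\hh$.

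In each of the last two steps, ${}_\psi L'$ is a shift of the bimodule of the bridge with matrix $RB_\N$. Also, ${}_\psi L'$ is invertible if and only if $\psi$ is an isomorphism. So the remaining assertions follow from Lemma \ref{lem invertible} and Proposition \ref{pro every bimodule}.
\end{proof}

\begin{rmks}\label{rem lifting}
$(i)$ Taking $\N=0$ and a combinatorial bridge, we recover \cite[Theorem 6.12]{HMPS}. For $k=1$ condition (\ref{eq hexagon}) is empty, and every morphism lifts.

$(ii)$ For a fixed $\N$, condition $(iv)$ asks for a solution in $\F$ of an explicit finite system of polynomial equations over $\ZZ$. The unknowns are the entries of the flips and of their inverses.

$(iii)$ Suppose $\Lambda$ and $\Omega$ have one vertex. Call a unital graded algebra homomorphism $\psi:L\to L'$ \emph{permutative} if, for all large $\bp$, each product $\psi(s_e)t_\mu$, with $e$ an edge and $\mu\in\Omega^\bp$, has the form $t_\nu$. For such a $\psi$, the bridge $V=Y_\bp$ constructed in Proposition \ref{pro every bimodule} is combinatorial. So $K_0^{\gr}(\psi)$ is a bridging homomorphism.

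$(iv)$ Suppose $\Omega$ has one vertex and there is no nonzero linear bridge from $\Lambda$ to $\Omega$. Then there is no unital graded ring homomorphism $L\to\mathbb{M}_q(L')$ for any $q\ge1$. Indeed, it could be made $\F$-linear as above, and Proposition \ref{pro every bimodule} would apply to $(L')^q$. In particular, $L$ and $L'$ are not graded Morita equivalent even as rings, because every graded progenerator over $L'$ is a shift of some $(L')^q$.
\end{rmks}

\section{Obstructions to lifting}\label{sec obstructions}
From now on all $k$-graphs have one vertex, so $X_0=Y_0=\F$.

\subsection{Three invariants}
The matrix algebras $\cF_\N^\Lambda:=X_\N X_\N^*$ increase with $\N$, and their union is $L_0$. We write
\[\N\preceq_\Lambda\M\quad\text{if}\quad\cF_\N^\Lambda\subseteq\cF_\M^\Lambda.\]
This holds whenever $\N\le\M$. Depending on the factorisation rules, it may hold for other pairs too.

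For $\mu,\mu'\in\Lambda^\M$, define $K_{\mu,\mu'}\in\End_\F(X_\N)$ by $K_{\mu,\mu'}s_\lambda=s_{\lambda'}$ if $\mu\lambda=\lambda'\mu'$, and $K_{\mu,\mu'}s_\lambda=0$ if there is no such $\lambda'$. Let $\cK_\Lambda(\N,\M)$ be the span of these operators, and put
\begin{align*}
\rho_\Lambda(\N,\M)&:=\dim_\F\cK_\Lambda(\N,\M),\\
\nu_\Lambda(\N,\M)&:=\big|\{(\lambda,\lambda')\in\Lambda^\N\times\Lambda^\N\mid\mu\lambda=\lambda'\mu'\text{ for some }\mu,\mu'\in\Lambda^\M\}\big|.
\end{align*}
Thus $\nu_\Lambda$ counts the matrix entries that do not vanish identically on $\cK_\Lambda$.

The proof of part $(i)$ below recovers an element from its matrix coefficients, as in \cite[\S3]{BD}. The number $\rho_\Lambda$ is an operator Schmidt rank, and part $(ii)$ is an estimate of a kind familiar from tensor networks.

\begin{prop}\label{pro obstructions}
Let $V$ be a linear bridge from $\Lambda$ to $\Omega$ of dimension $q\ge1$.

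$(i)$ There is $\bc\in\NN^k$ such that $\N\preceq_\Omega\M$ implies $\N\preceq_\Lambda\M+\bc$, for all $\N$ and $\M$.

$(ii)$ $\rho_\Lambda(\N,\M)\le q^3\rho_\Omega(\N,\M)$ for all $\N$ and $\M$.

$(iii)$ If $V$ is combinatorial, then $\nu_\Lambda(\N,\M)\le q^3\nu_\Omega(\N,\M)$ for all $\N$ and $\M$.
\end{prop}
\begin{proof}
$(i)$ Put $E:=\End_\F(V)$. Lemma \ref{lem bimodule} gives a unital graded homomorphism $\psi:L\to E\otimes L'$ with $\psi(X_\N)\subseteq E\otimes Y_\N$ and $\psi(X_\N^*)\subseteq E\otimes Y_\N^*$. It is injective by the graded uniqueness theorem. So $\psi^{-1}(E\otimes1)$ is a finite-dimensional subspace of $L_0$, and it lies in some $\cF_\bc^\Lambda$.

Suppose $\N\preceq_\Omega\M$ and $a\in\cF_\N^\Lambda$. Then $\psi(a)\in E\otimes\cF_\M^\Omega$, so for $\lambda,\mu\in\Lambda^\M$ we have
\[\psi(s_\lambda^*as_\mu)\in E\otimes Y_\M^*\cF_\M^\Omega Y_\M=E\otimes1.\]
Therefore $s_\lambda^*as_\mu\in\cF_\bc^\Lambda$, and $a=\sum_{\lambda,\mu}s_\lambda(s_\lambda^*as_\mu)s_\mu^*\in\cF_{\M+\bc}^\Lambda$.

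$(ii)$ Let $\Theta_\Lambda:X_\M\otimes X_\N\to X_\N\otimes X_\M$ be given by refactorising paths, so that
\[\Theta_\Lambda(s_\mu\otimes x)=\sum_{\mu'}K_{\mu,\mu'}x\otimes s_{\mu'}.\]
By (\ref{eq sigma}),
\[\Theta_\Lambda\otimes1_V=(1\otimes\sigma_\M^{-1})(\sigma_\N^{-1}\otimes1)(1_V\otimes\Theta_\Omega)(\sigma_\M\otimes1)(1\otimes\sigma_\N).\]
Choose a basis $\xi_1,\dots,\xi_q$ of $V$, and write
\[\sigma_\N(x\otimes\xi_b)=\sum_a\xi_a\otimes\sigma_\N^{ab}(x),\qquad\sigma_\N^{-1}(\xi_b\otimes y)=\sum_a\tau_\N^{ab}(y)\otimes\xi_a.\]
The $(1,1)$ entry of the identity above reads
\[\Theta_\Lambda=\sum_{a,b,c}(\tau_\N^{cb}\otimes\tau_\M^{1c})\,\Theta_\Omega\,(\sigma_\M^{ba}\otimes\sigma_\N^{a1}).\]
Taking coefficients in the two factors $X_\M$, we obtain
\begin{equation}\label{eq K}
\cK_\Lambda(\N,\M)\subseteq\sum_{a,b,c}\tau_\N^{cb}\,\cK_\Omega(\N,\M)\,\sigma_\N^{a1}.
\end{equation}
There are $q^3$ summands, each of dimension at most $\rho_\Omega(\N,\M)$.

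$(iii)$ Use the basis in the definition of a combinatorial bridge. The matrices $\tau_\N^{cb}$ and $\sigma_\N^{a1}$ then have at most one nonzero entry in each row and each column. So each summand in (\ref{eq K}) is supported on at most $\nu_\Omega(\N,\M)$ entries.
\end{proof}

\subsection{Passing to simple algebras of any rank}
Our examples will first be built in rank two. The following construction moves them to a given rank $k\ge2$ and makes their algebras simple.

Let $\Lambda$ be a $2$-graph with at least two blue edges, and let $\pi_2<\dots<\pi_k$ be the smallest primes not dividing $|\Lambda^{(1,1)}|$. Let $\Delta$ be the Cartesian product of the $k$ roses with $1,\pi_2,\dots,\pi_k$ petals. Write $\overline\N:=(n_1,n_2)$ for $\N\in\ZZ^k$, and define
\[\widehat\Lambda^\N:=\Lambda^{\overline\N}\times\Delta^\N\qquad(\N\in\NN^k).\]
With coordinatewise composition, $\widehat\Lambda$ is a $k$-graph. It is computable from $\Lambda$, and its skeleton depends only on that of $\Lambda$.

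\begin{lem}\label{lem hat}
Let $\Lambda$ and $\Omega$ be $2$-graphs as above, with the same skeleton.

$(i)$ $\KP_\F(\widehat\Lambda)$ is simple.

$(ii)$ A graded algebra isomorphism $\psi:\KP_\F(\Lambda)\to\KP_\F(\Omega)$ induces one from $\KP_\F(\widehat\Lambda)$ to $\KP_\F(\widehat\Omega)$, which is permutative if $\psi$ is.

$(iii)$ If $\N\preceq_{\widehat\Lambda}\M$, then $\overline\N\preceq_\Lambda\overline\M$. The converse holds when $\N\in\NN\be_1$.

$(iv)$ The values of $\rho$ and $\nu$ at $(n\be_1,m\be_2)$ are the same for $\widehat\Lambda$ as for $\Lambda$.
\end{lem}
\begin{proof}
$(i)$ A $k$-graph with one vertex is cofinal. So its algebra is simple provided that the shifts by distinct elements of $\NN^k$ are distinct maps on the infinite path space; see \cite[Theorem 6.1]{Pino} and \cite[Lemma 3.2]{RS}. The shift by $\N$ is exactly $|\widehat\Lambda^\N|$-to-one, and the numbers $|\widehat\Lambda^\N|=|\Lambda^{\overline\N}|\pi_2^{n_2}\cdots\pi_k^{n_k}$ are distinct.

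$(ii)$ The elements $s_\lambda\otimes s_\delta$ and $s_\lambda^*\otimes s_\delta^*$ satisfy the relations of $\widehat\Lambda$. They define a graded homomorphism
\[\KP_\F(\widehat\Lambda)\longrightarrow\bigoplus_{\bg\in\ZZ^k}\KP_\F(\Lambda)_{\overline\bg}\otimes\KP_\F(\Delta)_\bg.\]
It is injective by the graded uniqueness theorem. It maps each space $X_\M X_\N^*$ of $\widehat\Lambda$ onto the tensor product of the corresponding spaces of $\Lambda$ and $\Delta$, so it is also surjective. Under this identification, $\psi\otimes\id$ has the required properties.

$(iii)$ The same identification gives $\cF_\N^{\widehat\Lambda}=\cF_{\overline\N}^\Lambda\otimes\cF_\N^\Delta$, and $\cF_{n\be_1}^\Delta=\F1$.

$(iv)$ In these degrees, $K_{(\mu,\delta),(\mu',\delta')}$ equals $K_{\mu,\mu'}$ if $\delta=\delta'$, and is zero otherwise.
\end{proof}

\begin{example}\label{ex not full}
(\textbf{The functor $K_0^{\gr}$ is not full}) Take blue edges $e_1,e_2$ and red edges $f_1,f_2$. Define $\Lambda$ by $e_if_j=f_je_i$, and define $\Omega$ by $e_if_j=f_ie_j$. The latter is the flip $2$-graph (see \cite{DY}). Refactorising a path of $\Omega$ does not change its sequence of indices. So for words $v,w\in\{1,2\}^n$ we have
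\[t_{e_v}t_{e_w}^*=\sum_{|u|=n}t_{e_vf_u}t_{e_wf_u}^*=\sum_{|u|=n}t_{f_ve_u}t_{f_we_u}^*=t_{f_v}t_{f_w}^*.\]
Hence $(n,0)\preceq_\Omega(0,n)$ for every $n$. On the other hand, $\Lambda$ is a product of two roses, and $(n,0)\preceq_\Lambda(c_1,n+c_2)$ forces $n\le c_1$. By Proposition \ref{pro obstructions} $(i)$, the morphism $\iota$ lifts over no field. By Lemma \ref{lem hat} $(iii)$, the same holds for $\widehat\Lambda$ and $\widehat\Omega$ in every rank $k\ge2$.
\end{example}

\section{The bridging condition is not necessary}\label{sec examples}
Let $\Gamma$ be a finite group acting on a finite nonempty set $Z$. Define a $2$-graph $\Lambda_Z$ with blue edges $e_{b,z}$ and red edges $f_{a,\gamma}$, where $a,b\in\{0,1\}$, $z\in Z$ and $\gamma\in\Gamma$, by the bijective rule
\begin{equation}\label{eq rule Z}
f_{a,\gamma}\,e_{b,z}=e_{a,\gamma^az}\,f_{b,\gamma}.
\end{equation}
Let $I_Z$ be the image of $\F\Gamma$ in $\End_\F(\F Z)$, and let $\omega(Z)$ be the sum of the squares of the sizes of the orbits.

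\begin{lem}\label{lem Z}
$(i)$ If $\F Z\cong\F Z'$ as $\F\Gamma$-modules, then $\KP_\F(\Lambda_Z)\cong\KP_\F(\Lambda_{Z'})$ as graded algebras.

$(ii)$ For all $n\ge1$, $\rho_{\Lambda_Z}(n\be_1,3n\be_2)=(4\dim I_Z)^n$ and $\nu_{\Lambda_Z}(n\be_1,3n\be_2)=(4\omega(Z))^n$.
\end{lem}
\begin{proof}
$(i)$ Let $U:\F Z\to\F Z'$ be an isomorphism. Take $V=\F$, let $\sigma_1=1\otimes U$ on $X_{\be_1}=\F^2\otimes\F Z$, and let $\sigma_2$ be the identity on red edges. Since $U$ commutes with $\Gamma$, rule (\ref{eq rule Z}) gives (\ref{eq hexagon}). The bridge defined by $U^{-1}$ is inverse to this one, so Theorem \ref{th lifting} applies.

$(ii)$ A blue path of length $n$ is a pair consisting of $(b_1,\dots,b_n)\in\{0,1\}^n$ and $(z_1,\dots,z_n)\in Z^n$. Moving $f_{a,\gamma}$ across it replaces the bits by $(a,b_1,\dots,b_{n-1})$ and applies $\gamma$ to those $z_i$ whose new bit is $1$. The red edge that comes out is $f_{b_n,\gamma}$. When $3n$ red edges are moved across, the outgoing edges therefore record the original bits and do not depend on the $z_i$. So every nonzero $K_{\mu,\mu'}$ has the form
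\[E_{b',b}\otimes\gamma_1\otimes\dots\otimes\gamma_n,\]
where $E_{b',b}$ is a matrix unit indexed by $b,b'\in\{0,1\}^n$ and $\gamma_i\in\Gamma$.

All these operators occur. First move $n$ copies of $f_{0,1}$ across, which clears the bits. Next move $f_{1,\gamma_1},f_{0,\gamma_2},\dots,f_{0,\gamma_n}$ across in this order, which applies $\gamma_i$ to $z_i$ for each $i$. Finally use $f_{b_n',1},\dots,f_{b_1',1}$. Hence $\cK_{\Lambda_Z}(n\be_1,3n\be_2)=\mathbb{M}_{2^n}(\F)\otimes I_Z^{\otimes n}$, and both formulas follow.
\end{proof}

We use the classical Brauer relation for $\Gamma_p:=\mathbb{F}_p^2$. Let $P_p$ be the affine plane $\mathbb{F}_p^2$, on which $\Gamma_p$ acts by translation, together with $p$ fixed points. Let $P_p'$ be the set of affine lines in this plane. Both sets have $p^2+p$ elements, and
\[\omega(P_p)=p^4+p,\qquad\omega(P_p')=(p+1)p^2.\]
If $\operatorname{char}\F\neq p$, then $\F P_p\cong\F P_p'$. Indeed, over an algebraic closure both modules are semisimple, and each contains the trivial character $p+1$ times and every other character once. The isomorphism descends to $\F$ by the Noether--Deuring theorem.

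The \emph{two-sided shift} of a $k$-graph $\Lambda$ is the compact $\ZZ^k$-space of degree-preserving functors from $\{(\bp,\bq)\in\ZZ^k\times\ZZ^k\mid\bp\le\bq\}$ to $\Lambda$.

\begin{thm}\label{th not necessary}
For every $k\ge2$ there are $k$-graphs $\Lambda$ and $\Omega$, with one vertex and the same skeleton, such that:

$(i)$ over every field, their Kumjian--Pask algebras are simple and $\iota$ lifts to a graded isomorphism;

$(ii)$ there is no nonzero bridging matrix for $\Lambda$ and $\Omega$, so $\iota$ is not a bridging homomorphism;

$(iii)$ the two-sided shifts of $\Lambda$ and $\Omega$ are not conjugate.
\end{thm}
\begin{proof}
Let $\Gamma=\Gamma_2\times\Gamma_3$ act on the sets
\[Z:=(P_2\times P_3)\sqcup(P_2'\times P_3'),\qquad Z':=(P_2\times P_3')\sqcup(P_2'\times P_3),\]
each of size $144$. Put $\Lambda:=\widehat{\Lambda_Z}$ and $\Omega:=\widehat{\Lambda_{Z'}}$. For any field, at least one of $\F P_2\cong\F P_2'$ and $\F P_3\cong\F P_3'$ holds, and either one gives $\F Z\cong\F Z'$. So $(i)$ follows from Lemmas \ref{lem Z} and \ref{lem hat}.

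Next,
\[\omega(Z)=18\cdot84+12\cdot36=1944,\qquad\omega(Z')=18\cdot36+12\cdot84=1656.\]
By the same two lemmas, $\nu_\Lambda/\nu_\Omega$ is unbounded. Proposition \ref{pro obstructions} $(iii)$ now gives $(ii)$.

Suppose $\phi$ is a conjugacy from the shift of $\Omega$ onto that of $\Lambda$. By continuity and equivariance, there is $\bc\in\NN^k$ such that $\phi(x)(\bp,\bq)$ is determined by $x(\bp-\bc,\bq+\bc)$ for all $\bp\le\bq$. So it is determined by $x(\bp,\bq)$ and two paths of degree $\bc$. Now $\nu_\Lambda(\N,\M)$ is the number of pairs $(y(\M,\M+\N),y(0,\N))$ with $y$ in the shift of $\Lambda$, and similarly for $\Omega$. It follows that $\nu_\Lambda\le|\Omega^\bc|^4\nu_\Omega$, a contradiction.
\end{proof}

\begin{thm}\label{th characteristic}
Let $k\ge2$ and let $\Pi$ be a finite set of primes. There are $k$-graphs $\Lambda$ and $\Omega$, with one vertex, the same skeleton and simple Kumjian--Pask algebras, such that $\iota$ lifts to a graded isomorphism if $\operatorname{char}\F\notin\Pi$ and has no lift at all if $\operatorname{char}\F\in\Pi$.
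\end{thm}
\begin{proof}
Let $\Gamma=\prod_{p\in\Pi}\Gamma_p$ act on $Z=\prod_{p\in\Pi}P_p$ and $Z'=\prod_{p\in\Pi}P_p'$, and put $\Lambda:=\widehat{\Lambda_Z}$ and $\Omega:=\widehat{\Lambda_{Z'}}$. If $\operatorname{char}\F\notin\Pi$, then $\F Z\cong\F Z'$, and we conclude as before.

Suppose $\operatorname{char}\F=p\in\Pi$. Since $Z$ contains a free orbit, $\dim I_Z=|\Gamma|$. Every point of $Z'$ has a stabiliser of order $p$ in $\Gamma_p$, so the sum of the elements of $\Gamma_p$ acts as zero on $\F Z'$. Hence $\dim I_{Z'}<|\Gamma|$, and $\rho_\Lambda/\rho_\Omega$ is unbounded. By Proposition \ref{pro obstructions} $(ii)$, there is no nonzero linear bridge from $\Lambda$ to $\Omega$.
\end{proof}

\begin{rmk}
The set $\Pi$ cannot be infinite. If a morphism lifts over a field of characteristic zero, then one of the systems in Remarks \ref{rem lifting} $(ii)$ has a solution in a number field, by the Nullstellensatz. Reducing this solution gives a lift over $\overline{\mathbb{F}}_p$ for all but finitely many $p$.
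\end{rmk}

\section{Undecidability of the lifting problem}\label{sec undecidable}
\subsection{The $2$-graph of a reversible local rule}\label{ssec local}
Let $S$ be a finite set with $|S|\ge2$. A map $g:S^\NN\to S^\NN$ has \emph{radius} $r\ge1$ if there is a function $\phi$ such that
\[g(x)_i=\phi(x_{i-r},\dots,x_{i+r})\qquad(x\in S^\NN,\ i\ge0),\]
where $x_j$ is a fixed symbol outside $S$ for $j<0$. The bijections $g$ such that both $g$ and $g^{-1}$ have finite radius form a group $\cE(S)$.

Let $\cL$ be the Leavitt algebra of the rose with petals $S$, with generators $z_w,z_w^*$ indexed by words. It acts on the vector space with basis $S^\NN$ by $z_wx=wx$. The action is faithful because $\cL$ is simple, and we regard $\cL$ as an algebra of operators. Put
\[\cM_j:=\lspan\{z_vz_w^*\mid v,w\in S^j\}.\]
A bijection of $S^\NN$ belongs to $\cM_j$ exactly when it has the form $wx\mapsto\pi(w)x$ for a permutation $\pi$ of $S^j$.

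Suppose $g$ and $g^{-1}$ have radius $r$, and put $N:=3r$. Let $a\in S$ and $y=g^{-1}(x)$. Then $g(ay)_{i+1}=x_i$ for $i\ge r$. The letters $g(ay)_0,\dots,g(ay)_r$ depend only on $a,y_0,\dots,y_{2r-1}$, and so only on $a,x_0,\dots,x_{N-1}$. Hence there is a map $\theta:S\times S^N\to S^{N+1}$ with
\[g\big(a\,g^{-1}(wx)\big)=\theta(a,w)\,x\qquad(a\in S,\ w\in S^N,\ x\in S^\NN).\]
It is bijective because $g$ is. Therefore
\begin{equation}\label{eq alpha}
gz_ag^{-1}=\sum_{w\in S^N}z_{\theta(a,w)}z_w^*,\qquad gz_a^*g^{-1}=\sum_{w\in S^N}z_wz_{\theta(a,w)}^*.
\end{equation}
The same applies to $g^{-1}$, so $\alpha_g(b):=gbg^{-1}$ is a graded automorphism of $\cL$. This is the algebraic form of a known description of the permutative automorphisms of Cuntz algebras \cite{CHS}.

Let $\Lambda_g$ be the $2$-graph with blue edges $e_a$ ($a\in S$), red edges $f_w$ ($w\in S^N$), and rules
\[e_af_w=f_{w'}e_{a'}\quad\text{where}\quad\theta(a,w)=w'a'.\]
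It is computable from the local rules of $g$ and $g^{-1}$, and its skeleton depends only on $S$ and $r$. Let $\cL[u^{\pm1};\alpha_g]$ be the skew Laurent polynomial ring in which $bu=u\alpha_g(b)$. We grade it by $\deg z_a=(1,0)$ and $\deg u=(-N,1)$.

\begin{lem}\label{lem skew}
There is a graded isomorphism $\KP_\F(\Lambda_g)\to\cL[u^{\pm1};\alpha_g]$ that maps the set of all $s_\lambda$ with $d(\lambda)=(m,t)$ onto $\{u^tz_w\mid w\in S^{m+Nt}\}$. Moreover,
\[(j,0)\preceq_{\Lambda_g}(m,t)\quad\Longleftrightarrow\quad\alpha_g^t(\cM_j)\subseteq\cM_{m+Nt}.\]
\end{lem}
\begin{proof}
Put $S_{e_a}:=z_a$ and $S_{f_w}:=uz_w$. By (\ref{eq alpha}), $z_auz_w=u\alpha_g(z_a)z_w=uz_{w'}z_{a'}$. So these elements extend to a multiplicative family $(S_\lambda)$.

We claim that $\lambda\mapsto S_\lambda$ is a bijection from $\Lambda_g^{(m,t)}$ onto $\{u^tz_w\mid w\in S^{m+Nt}\}$. This is clear for $t=0$. For $w\in S^N$, let $e_w$ be the blue path spelling $w$. Then $f_w\lambda\mapsto e_w\lambda$ is a bijection from $\Lambda_g^{(m,t+1)}$ to $\Lambda_g^{(m+N,t)}$, and $S_{f_w\lambda}=uS_{e_w\lambda}$. The claim follows by induction on $t$.

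If $S_\lambda=u^tz_w$, put $S_\lambda^*:=z_w^*u^{-t}$. The claim gives $(KP3)$ and $(KP4)$. Summing over the paths $\kappa$ of degree $d(\lambda\mu)$, we then get $S_\mu^*S_\lambda^*=\sum_\kappa S_\mu^*S_\lambda^*S_\kappa S_\kappa^*=S_{\lambda\mu}^*$. So we have a graded homomorphism, which is injective by the graded uniqueness theorem. Its image contains $\cL$, $u=\sum_wS_{f_w}z_w^*$ and $u^{-1}=\sum_wz_wS_{f_w}^*$, so it is onto. Finally, it carries $\cF_{(m,t)}$ to $u^t\cM_{m+Nt}u^{-t}=\alpha_g^{-t}(\cM_{m+Nt})$.
\end{proof}

\begin{prop}\label{pro local}
Let $g,g'\in\cE(S)$ and their inverses have radius $r$. Put $\Lambda:=\widehat{\Lambda_g}$ and $\Omega:=\widehat{\Lambda_{g'}}$.

$(i)$ If $g$ and $g'$ are conjugate in $\cE(S)$, then $\iota$ is a bridging homomorphism and lifts to a graded isomorphism over every field.

$(ii)$ If there is a nonzero linear bridge from $\Lambda$ to $\Omega$ over $\F$, then there is a constant $C$ such that, for all $t,\ell\ge0$ and $j\ge Nt$,
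\[\alpha_{g'}^t(\cM_j)\subseteq\cM_{j+\ell}\quad\Longrightarrow\quad\alpha_g^t(\cM_j)\subseteq\cM_{j+\ell+C}.\]
\end{prop}
\begin{proof}
$(i)$ If $hgh^{-1}=g'$, then $\alpha_h$ extends to a graded isomorphism $\cL[u^{\pm1};\alpha_g]\to\cL[u^{\pm1};\alpha_{g'}]$ fixing $u$. By (\ref{eq alpha}) for $h$, the product $\alpha_h(z_v)z_w$ has the form $z_{w'}$ whenever $w$ is long enough. Every path of large degree begins with a long blue path, so Lemma \ref{lem skew} shows that the isomorphism is permutative. Now apply Lemma \ref{lem hat} $(ii)$ and Remarks \ref{rem lifting} $(iii)$.

$(ii)$ Take $\bc$ from Proposition \ref{pro obstructions} $(i)$. The first inclusion says that $(j,0)\preceq_{\Lambda_{g'}}(j+\ell-Nt,t)$. Using both halves of Lemma \ref{lem hat} $(iii)$, we get $(j,0)\preceq_{\Lambda_g}(j+\ell-Nt+c_1,t+c_2)$. That is,
\[\alpha_g^{t+c_2}(\cM_j)\subseteq\cM_{j+\ell+c_1+Nc_2}.\]
Since $(i,0)\le(i,1)$, Lemma \ref{lem skew} for $g^{-1}$ gives $\alpha_g^{-1}(\cM_i)\subseteq\cM_{i+N}$ for all $i$. So $C=c_1+2Nc_2$ works.
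\end{proof}

\subsection{Two local rules attached to a Turing machine}\label{ssec machine}
We use the model of \cite{KO}. A Turing machine $T$ has a finite set $Q$ of states, a finite tape alphabet $\Sigma$, and instructions of two kinds. An instruction $(q,a,q',a')$ changes the state and the scanned symbol. An instruction $(q,\pm1,q')$ changes the state and moves the head by one cell. A \emph{configuration} consists of an arbitrary tape in $\Sigma^\ZZ$, a head position and a state.

The machine is \emph{reversible} if each configuration has at most one successor and at most one predecessor. A \emph{run} of length $n$ is a sequence of steps $c_0\to\dots\to c_n$. The machine is \emph{mortal} if it has no infinite run. By compactness, the runs of a mortal machine have bounded length. Kari and Ollinger \cite{KO} proved that \emph{no algorithm decides whether a given reversible Turing machine is mortal}.

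Let $D(t)$ be the greatest distance between the first and last head positions of a run of length at most $t$. We call $T$ \emph{unbounded} if $D$ is unbounded.

\begin{lem}\label{lem inseparable}
No algorithm halts on every reversible Turing machine, accepts the mortal ones and rejects the unbounded ones.
\end{lem}
\begin{proof}
Such an algorithm would decide mortality. A rejected machine is not mortal. An accepted machine has bounded $D$, so any infinite run of it repeats a configuration. For such a machine, examine the runs of length $t=1,2,\dots$. We eventually find either a $t$ with no run of length $t$, or a run that repeats a configuration.
\end{proof}

Fix a reversible machine $T$. Following \cite{KO}, we use arrows to give each head its own part of the tape, and we run the machine backwards when it cannot continue. Put
\[\cA:=\Sigma\times\big(\{\rightarrow,\leftarrow\}\sqcup(Q\times\{+,-\})\big).\]
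A position of $x\in\cA^\NN$ is a \emph{head} if its second component is not an arrow. The \emph{zone} of a head is the interval, possibly infinite, formed by the head, the maximal block of arrows $\rightarrow$ immediately to its left, and the maximal block of arrows $\leftarrow$ immediately to its right. Distinct zones are disjoint. The letters of a zone encode its \emph{content} $(c,\pm)$, where $c$ is a configuration of $T$ whose tape is restricted to the zone.

The first letter of a zone never carries $\leftarrow$, and the last never carries $\rightarrow$. So the zones are unchanged if we replace their contents by any other contents on the same intervals. The maps below are of this kind. They act on all zones at once and fix the remaining letters.

Let $\cW$ be a finite set of positive integers. We think of $n\in\cW$ as a barrier between the cells $n-1$ and $n$. A step $c\to c'$ is \emph{$\cW$-admissible} if the head stays in its zone and crosses no barrier. Define involutions $I_\cW$ and $J_\cW$ by
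\[I_\cW:(c,+)\longleftrightarrow(c',-),\qquad J_\cW:(c',+)\longleftrightarrow(c',-)\]
for every $\cW$-admissible step $c\to c'$, all other contents being fixed. They are well defined because $T$ is reversible. Put
\[G_\cW:=J_\cW I_\cW,\qquad G:=G_\emptyset.\]
The maps $I_\emptyset$ and $J_\emptyset$ have radius $1$, so $G$ and $G^{-1}$ have radius $2$.

Now let $S:=\cA\times\cA\times\ZZ/4\ZZ$, and write points of $S^\NN$ as triples $(x,x',y)$. Let $\chi(x,x')\in(\ZZ/4\ZZ)^\NN$ take the value $2$ at the common heads of $x$ and $x'$, and $0$ elsewhere. Let $\mathbf1$ be the constant sequence $1$. Define
\begin{align*}
g(x,x',y)&:=\big(G^2x,\ G^2x',\ y+\mathbf1+\chi(x,x')+\chi(Gx,Gx')\big),\\
g'(x,x',y)&:=\big(Gx,\ Gx',\ y+\mathbf1\big).
\end{align*}
These bijections and their inverses have radius $4$, with local rules computable from $T$. We take $r=4$ and $N=12$.

\begin{lem}\label{lem mortal}
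If $T$ is mortal, then $g$ and $g'$ are conjugate in $\cE(S)$.
\end{lem}
\begin{proof}
Let $l_0$ bound the lengths of the runs. The configurations on a zone split into maximal chains $c_0\to\dots\to c_l$ of $\emptyset$-admissible steps, with $0\le l\le l_0$. The map $G$ fixes $(c_0,-)$ and cyclically permutes
\[(c_0,+),\dots,(c_l,+),(c_l,-),\dots,(c_1,-).\]
This cycle has odd length $2l+1$. Hence $G^p=\id$ for some odd $p$.

Let $h$ fix each $(c_0,-)$ and send $G^i(c_0,+)$ to $G^{2i}(c_0,+)$. Since the cycles have odd length, $h$ is a bijection, and $hGh^{-1}=G^2$. A chain changes only cells within distance $l_0$ of the head, and it can be read off from the letters within distance $l_0+1$. So $h\in\cE(\cA)$. Write $\xi=(x,x')$ and $P:=G^2\times G^2$. Then $h\times h\times\id$ conjugates $g'$ to
\[g''(\xi,y):=(P\xi,y+\mathbf1).\]

We have $g(\xi,y)=(P\xi,y+\varepsilon(\xi))$, where every coordinate of $\varepsilon(\xi)$ is odd. Since $p$ is invertible modulo $4$, we can define
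\[\overline\varepsilon:=p^{-1}\sum_{i=0}^{p-1}\varepsilon\circ P^i,\qquad\kappa:=p^{-1}\sum_{i=0}^{p-1}i\,(\varepsilon\circ P^i).\]
From $P^p=\id$ we get $\overline\varepsilon\circ P=\overline\varepsilon$ and $\kappa\circ P=\kappa+\varepsilon-\overline\varepsilon$. Every coordinate of $\overline\varepsilon(\xi)$ is odd, hence a unit. With coordinatewise multiplication, put
\[h'(\xi,y):=\big(\xi,\ \overline\varepsilon(\xi)^{-1}(y-\kappa(\xi))\big).\]
Then $h'\in\cE(S)$, and
\[h'g(\xi,y)=\big(P\xi,\ \overline\varepsilon(\xi)^{-1}(y-\kappa(\xi)+\overline\varepsilon(\xi))\big)=g''h'(\xi,y).\]
So $g$ is also conjugate to $g''$.
\end{proof}

The next two lemmas treat unbounded machines. Under $g'$, a local operator spreads about as far as one head can travel. Under $g$, a second head can take over from the first and double the distance.

\begin{lem}\label{lem upper}
For all $j\ge1$ and $t\ge0$, we have $\alpha_{g'}^t(\cM_j)\subseteq\cM_{j+D(t)+2}$.
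\end{lem}
\begin{proof}
Put $m:=j+D(t)+2$. We claim that
\begin{equation}\label{eq barriers}
G^tG_{\{j\}}^{-t}=G_{\{m\}}^tG_{\{j,m\}}^{-t}.
\end{equation}
All four maps act zone by zone, so we may work in a single zone. Call a sequence of contents $\eta,G_\cW\eta,\dots,G_\cW^t\eta$ a \emph{$\cW$-trajectory}. Say that it \emph{touches} $n$ if its head visits $n-1$ or $n$. We use two facts.

First, a $\cW$-trajectory that does not touch $n$ remains a trajectory when $n$ is added to or removed from $\cW$. Indeed, in one application of $G_\cW$, the map $I_\cW$ consults only the barriers next to the old head position, and $J_\cW$ only those next to the new one.

Second, no trajectory touches both $j$ and $m$. Its consecutive configurations are equal or differ by a step of $T$. By reversibility, any two of them are joined by a run of length at most $t$. So their head positions differ by at most $D(t)<(m-1)-j$.

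Fix a content $\zeta$, and consider the $\{j\}$-trajectory and the $\{j,m\}$-trajectory that end at $\zeta$. If neither touches $j$, then both sides of (\ref{eq barriers}) fix $\zeta$. If one of them touches $j$, then it does not touch $m$, so the two coincide. Let $\eta$ be their first term. The $\emptyset$-trajectory starting at $\eta$ touches $j$, since otherwise it would be the $\{j\}$-trajectory starting at $\eta$. So it does not touch $m$, and $G^t\eta=G_{\{m\}}^t\eta$. This proves (\ref{eq barriers}).

The two sides of a barrier evolve independently. Thus $G_{\{m\}}$ and $G_{\{j,m\}}$ both have the form $wx\mapsto\pi(w)G(x)$, with $\pi$ a permutation of $\cA^m$. By (\ref{eq barriers}), $G^tG_{\{j\}}^{-t}$ is a permutation of the prefixes of length $m$ that leaves the tails fixed. Hence $(g')^t=vH$, where $v$ is a unit of $\cM_m$ and
\[H(x,x',y):=(G_{\{j\}}^tx,\ G_{\{j\}}^tx',\ y+t\mathbf1).\]
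The map $H$ acts independently on the first $j$ letters and on the rest, so $H\cM_jH^{-1}=\cM_j$. Therefore $\alpha_{g'}^t(\cM_j)=v\cM_jv^{-1}\subseteq\cM_m$.
\end{proof}

\begin{lem}\label{lem lower}
Suppose $T$ is unbounded and $\ell\ge1$. Then there is $n$ such that $D(n)=\ell$ and $\alpha_g^n(\cM_{i+1})\not\subseteq\cM_{i+2\ell}$ for every $i\ge0$.
\end{lem}
\begin{proof}
Choose a shortest run $c_0\to\dots\to c_n$ whose first and last head positions are at distance $\ell$. By minimality, $D(n)=\ell$, and all intermediate head positions lie strictly between the first and the last. Restrict the tape to the $\ell+1$ visited cells. Let $w\in\cA^{\ell+1}$ encode $(c_0,+)$ if the run goes from left to right, and $(c_n,-)$ otherwise.

Fix letters $o$ and $\overline o$ carrying $\rightarrow$ and $\leftarrow$ respectively, and put $x^{(i)}:=\overline o^{\,i}\,w\,o\,o\cdots$. The only zone of $x^{(i)}$ is $[i,i+\ell]$. Under $G$, its head is at $i$ at time $0$, at $i+\ell$ at time $n$, and strictly between these cells at the intermediate times.

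Let $x:=x^{(i)}$ and $x':=G^{-n}x^{(i+\ell)}$. Their zones meet only in the cell $i+\ell$. Both heads are in this cell at time $n$. The first head is elsewhere at times $0,\dots,n-1$, and the second is elsewhere at times $n+1,\dots,2n$. Hence
\[\sum_{s=0}^{2n-1}\chi(G^sx,G^sx')=2\epsilon,\]
where $\epsilon$ is the indicator sequence of the position $i+\ell$. The head of $G^{2n}x'$ is at $i+2\ell$.

Let $x_\circ$ and $x_\circ'$ be obtained from $x$ and $G^{2n}x'$, respectively, by replacing the letter at the head with $o$. They have no heads, so $G$ fixes them. Let $a\in\cM_{i+1}$ exchange the letters $o$ and $w_0$ at position $i$ of the first track, and put $b:=g^nag^{-n}$. Since
\[g^n(x_\circ,x',0)=(x_\circ,G^{2n}x',n\mathbf1),\qquad g^n(x_\circ,x_\circ',0)=(x_\circ,x_\circ',n\mathbf1),\]
we find that
\begin{align*}
b(x_\circ,G^{2n}x',n\mathbf1)&=g^n(x,x',0)=(G^{2n}x,\ G^{2n}x',\ n\mathbf1+2\epsilon),\\
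b(x_\circ,x_\circ',n\mathbf1)&=g^n(x,x_\circ',0)=(G^{2n}x,\ x_\circ',\ n\mathbf1).
\end{align*}
The two arguments of $b$ agree at all positions less than $i+2\ell$, but the two values differ at position $i+\ell$. So $b\notin\cM_{i+2\ell}$.
\end{proof}

\subsection{The undecidability theorem}

\begin{thm}\label{th undecidable}
Let $k\ge2$. Consider pairs of $k$-graphs $\Lambda$ and $\Omega$ with one vertex and the same skeleton, whose Kumjian--Pask algebras are simple over every field. No algorithm halts on all such pairs, accepts those satisfying $(a)$ and rejects those satisfying $(b)$, where:

$(a)$ $\iota$ is a bridging homomorphism and lifts to a graded isomorphism over every field;

$(b)$ there is no nonzero linear bridge from $\Lambda$ to $\Omega$ over any field.
\end{thm}
\begin{proof}
Given a reversible Turing machine $T$, compute $g$ and $g'$ as in \S\ref{ssec machine}, and then $\Lambda:=\widehat{\Lambda_g}$ and $\Omega:=\widehat{\Lambda_{g'}}$. This pair is of the stated kind by Lemma \ref{lem hat} $(i)$. If $T$ is mortal, then $(a)$ holds by Lemma \ref{lem mortal} and Proposition \ref{pro local} $(i)$.

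Suppose $T$ is unbounded and there is a nonzero linear bridge from $\Lambda$ to $\Omega$ over some field. Let $C$ be the constant of Proposition \ref{pro local} $(ii)$. Put $\ell:=C+3$, take $n$ from Lemma \ref{lem lower}, and put $i:=Nn$. Lemma \ref{lem upper} gives $\alpha_{g'}^n(\cM_{i+1})\subseteq\cM_{i+\ell+3}$. Therefore
\[\alpha_g^n(\cM_{i+1})\subseteq\cM_{i+\ell+3+C}=\cM_{i+2\ell},\]
which contradicts Lemma \ref{lem lower}. So $(b)$ holds whenever $T$ is unbounded. The theorem now follows from Lemma \ref{lem inseparable}.
\end{proof}

\begin{cor}\label{cor undecidable}
Fix $k\ge2$ and any field $\F$. Each of the following properties of a pair $(\Lambda,\Omega)$ as in Theorem \ref{th undecidable} is undecidable.

$(i)$ $\iota$ lifts to a unital graded homomorphism $\KP_\F(\Lambda)\to\KP_\F(\Omega)$.

$(ii)$ $\iota$ is a bridging homomorphism.

$(iii)$ $\KP_\F(\Lambda)$ and $\KP_\F(\Omega)$ are graded isomorphic.

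$(iv)$ $\KP_\F(\Lambda)$ and $\KP_\F(\Omega)$ are graded Morita equivalent.

Here the algebras may be compared either as rings or as $\F$-algebras. Moreover, there is no computable bound on the $\N$ needed in Theorem \ref{th lifting} $(iv)$.
\end{cor}
\begin{proof}
Each of the four properties holds under $(a)$ and, by Remarks \ref{rem lifting} $(iv)$, fails under $(b)$.

Suppose there were a computable bound on $\N$ for the morphisms $\iota$ that lift over $\F$. We could then test the finitely many resulting systems of Remarks \ref{rem lifting} $(ii)$ for solvability in an algebraic closure of $\F$, since this is decidable for systems over $\ZZ$. That test would accept the pairs satisfying $(a)$ and reject those satisfying $(b)$.
\end{proof}

\section{Further directions}\label{sec future}
Problems 1.1 and 7.2 of \cite{HMPS} ask for the class of $k$-graphs whose algebras are classified by graded $K$-theory. Theorem \ref{th lifting} says exactly which isomorphisms of the invariant lift. Corollary \ref{cor undecidable} shows that for $k\ge2$ there is no complete invariant that can be computed from the $k$-graphs and compared by an algorithm. We have not determined the individual $k$-graphs whose algebras are characterised by $K_0^{\gr}$. Our results also say nothing about ungraded isomorphism, or about the decidability of graded Morita equivalence when $k=1$.

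By Theorem \ref{th not necessary}, moves that preserve the conjugacy class of the two-sided shift cannot generate graded Morita equivalence in rank $k\ge2$. Linear moves might do so.

\begin{prob}
Find elementary operations on the system of bimodules $(X_\N)_{\N\in\NN^k}$, including splittings and changes of basis, that generate graded Morita equivalence of Kumjian--Pask algebras.
\end{prob}

The algebras in Theorem \ref{th undecidable} have exponential growth. It is natural to look for decidability at the other extreme.

\begin{prob}
Is the lifting problem over an algebraically closed field decidable for $k$-graphs whose numbers of paths grow polynomially with the degree?
\end{prob}

\end{document}
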